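# The largest pivotal hole: short proofs of four-arm stability and of the exceptional scales of forest fires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Berg and Nolin proved that the four-arm probability of near-critical percolation is stable under heavy-tailed impurities. They deduced that forest fires without recovery have a sequence of exceptional scales. We give short proofs of both theorems at full strength, using only published estimates for ordinary percolation. The first follows from a union bound over the largest pivotal hole. The second follows from the first by a deterministic detour lemma and a first-moment estimate.

## 1. Results

### Notation

Let $V$ be the set of sites of the triangular lattice and $|\cdot|$ the sup norm, so that neighbours are at distance at most 1. Write $B_r(z)=\{x\in V:|x-z|\le r\}$ and $B_r=B_r(0)$.

For $z\in V$, $r\ge1$ and $R\ge2r$, let $A=A(z;r,R)=B_R(z)\setminus B_r(z)$. A *crossing* of $A$ is a path in $A$ from a site adjacent to $B_r(z)$ to a site adjacent to $V\setminus B_R(z)$. A *crossing cluster* is a component of the occupied sites of $A$ that contains a crossing. By planar duality, the alternating four-arm event is
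$$\mathcal A_4(A)=\{A\text{ has at least two crossing clusters}\}.$$
We use only this description.

At $p=1/2$, let $\pi_4(r,R)$ be the probability of this event and $\pi_1(r,R)$ the probability of an occupied crossing. Put $\pi_j(R)=\pi_j(1,R)$. If $R<2r$, we call the annulus *degenerate*: it is treated as empty, all its arm events hold, and $\pi_j(r,R)=1$. By the RSW estimates, this convention affects only constants.

We use the characteristic length of [BN]. For $p<1/2$, $L(p)$ is the least $n$ such that $[0,2n]\times[0,n]$ is crossed vertically with probability at most $0.001$. Set $L(1-p)=L(p)$ and $L(1/2)=\infty$. Then interpolate, so that $L$ is continuous and strictly monotone on each side of $1/2$, with $L(0)=L(1)=0$. Let $\theta(p)=P_p(0\leftrightarrow\infty)$.

### Percolation with holes

Let $\omega$ be site percolation with parameter $p$. Independently of $\omega$ and of the other sites, each site $v$ may carry a *hole* $H_v=B_{s_v-1}(v)$ of random *size* $s_v\ge1$. Thus the size is the radius plus one, and all neighbours of $H_v$ lie in $B_{s_v}(v)$.

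For $U\subset V$, obtain $\omega^U$ from $\omega$ by making vacant the holes centred in $U$. Put
$$W(A)=\{\omega^U\in\mathcal A_4(A)\text{ for some }U\subset V\}.$$

**Theorem A** ([BN, Theorem 4.1]). *Fix $K\ge1$, $c_1,c_2,c_3>0$, $\alpha\in(3/4,2)$ and $\beta>\alpha$. Suppose that each site carries a hole with probability at most $c_3m^{-\beta}$, and that the law $\rho$ of the radius satisfies $\rho([r,\infty))\le c_1r^{\alpha-2}e^{-c_2r/m}$ for $r\ge1$. There is a constant $C$ such that, for all large $m$, all $p\in(0,1)$ and all $1\le r<R\le K\min(m,L(p))$,*
$$P(W(A(0;r,R)))\le C\pi_4(r,R).$$

We prove the following stronger statement.

**Theorem 1.** *For each $K\ge1$ there are $\varepsilon_0,C>0$ with the following property. Let $2\le N\le KL(p)$. Let $\mu$ be a measure on $[1,\infty)$ such that $P(v\text{ carries a hole},\,s_v\in\cdot)\le\mu$ for every $v$. Suppose that*
$$\varepsilon:=\int\max(N,s)^2\,\pi_4(s,N)\,\mu(ds)\le\varepsilon_0 .$$
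*Then every annulus $A=A(z;r,R)$ with $R\le N$ satisfies*
$$P(W(A))\le C\pi_4(r,R),\qquad P\big(W(A),\ \omega\notin\mathcal A_4(A)\big)\le C\varepsilon\,\pi_4(r,R).$$

Informally, $\varepsilon$ is the expected number of holes that are pivotal at scale $N$ for ordinary percolation.

### Forest fires without recovery

Each site has an exponential birth time of mean 1 and is struck by lightning at rate $\zeta$, all independently. In a finite set $D\subset V$, a site is occupied from its birth until it burns. When an occupied site of $D$ is struck, its occupied cluster in $D$ burns and stays vacant forever. All sets $D$ use the same births and strikes.

Put $t_c=\log2$, and write $L(t)$, $\theta(t)$ and $P_t$ for the objects at $p=1-e^{-t}$. For $M>0$, define $\tau(M)>t_c$ and $\Psi(M)$ by
$$\zeta M^2\,(\tau(M)-t_c)\,\theta(\tau(M))=1,\qquad \Psi(M)=L(\tau(M)).$$
The map $\Psi$ is an increasing bijection of $(0,\infty)$. The *exceptional scales* of [BN] are given by $m_0=L(2t_c)$ and $\Psi(m_{k+1})=m_k$. In particular, $m_1$ is a constant times $\zeta^{-1/2}$. Let
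$$\mathcal D(M,b)=\{D:\ B_{M/b}\subset D\subset B_{bM}\}.$$

**Theorem B** ([BN, Theorems 7.1 and 7.2]). *Let $b\ge1$.*

*(a) For $k\ge1$ and $t_c<t'<t''<\infty$,*
$$\liminf_{\zeta\to0}P\big(\text{in every }D\in\mathcal D(m_k,b),\ 0\text{ burns during }[t',t'']\big)>0 .$$

*(b) For $k\ge0$ and $\delta,T>0$ there is $C$ such that, for all small $\zeta$ and all $M\in[Cm_k,\,m_{k+1}/C]$,*
$$P\big(\text{in some }D\in\mathcal D(M,b),\ 0\text{ burns by time }T\big)\le\delta .$$

In [BN], $D$ ranges over the interiors of circuits around $0$ in $B_{C_2M}\setminus B_{C_1M}$. These belong to $\mathcal D(M,b)$ with $b=\max(C_2,1/C_1)$.

### Previous proofs, and what is new

Stability under single-site changes is due to Kesten [K]. Garban, Pete and Schramm [GPS, Lemma 8.4] gave an inductive proof in which a pivotal site yields three independent four-arm events. Van den Berg and Nolin [BN] extended this induction to holes. Lam and Nolin [LN, Appendix A] adapted their proof to a positive density of holes. I know of no other proof of Theorem A or B.

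The difficulty is that large holes link different scales. The proof in [BN] estimates the probability that a hole crosses an annulus, bounds the number of such holes, and groups them into blocks of overlapping scales. It then sums over all block patterns. Theorem B requires, in addition, stability of one-arm and crossing probabilities, a renormalisation argument and a variance estimate, all in the presence of holes.

The new steps here are as follows.

1. **Only one hole is examined.** In a minimal family of holes that creates four arms, every hole is pivotal, so we may choose the largest. Its size bounds the range of dependence of all the others. This removes the crossing-hole estimates, the blocks, and the distinction between $\alpha>1$ and $\alpha\le1$. It also gives the more general hypothesis and the error term of Theorem 1.
2. **A detour lemma replaces renormalisation.** At the relevant time, with high probability, no hole in the whole domain has four arms reaching the characteristic length. Paths can then be routed around the holes.
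3. **The dynamics reduce to one proposition.** Fires are compared with holes by a single exploration backwards in time, for all domains at once. Both parts of Theorem B then follow from the same reduction step.

I keep the induction scheme of [GPS] and three ideas of [BN]: paying for a large hole with two occupied arms, comparing fires with independent holes, and passing from a domain to the island left by a fire. No result of [BN] or [LN] is used. The auxiliary propositions of [BN, Section 5] are not needed and are not reproved.

## 2. Facts about ordinary percolation

We write $\lesssim$ and $\asymp$ for bounds up to constants. Besides the RSW estimates and the Harris inequality, we use the following facts, all of which are also inputs to [BN].

**(P1) Quasi-multiplicativity and exponents** ([N, Propositions 16, 17], [LSW], [SW]). For $j\in\{1,4\}$ and $r\le r'\le R$, we have $\pi_j(r,r')\pi_j(r',R)\asymp\pi_j(r,R)$. Changing a radius by a bounded factor changes $\pi_j$ by a bounded factor. With $a_1=5/48$ and $a_4=5/4$, for each $\eta>0$,
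$$(r/R)^{a_j+\eta}\lesssim\pi_j(r,R)\lesssim(r/R)^{a_j-\eta}.$$

**(P2) Two occupied arms** ([BeN, Theorem 5 and Step 1 of its proof], [SW]). Let $\mathcal O(A)$ be the event that $\omega$ has two disjoint occupied crossings of $A$. For some $\kappa\in(0,1)$, $P_{1/2}(\mathcal O(A(z;r,R)))\lesssim(r/R)^{1/4+2\kappa}$.

**(P3) Kesten's theory** ([K], [N, Theorem 27, Proposition 34, (7.25)]). For $R\le KL(p)$, the probabilities of one occupied crossing, of $\mathcal O$ and of $\mathcal A_4$ are at most $C(K)$ times their values at $p=1/2$. For $p\in[1/4,3/4]\setminus\{1/2\}$, where $L(p)\ge1$,
$$|p-1/2|\,L(p)^2\pi_4(L(p))\asymp1,\qquad\text{and}\qquad\theta(p)\asymp\pi_1(L(p))\ \text{ if }p>1/2 .$$

**(P4) Exponential decay** ([N, Lemma 39] and the usual gluing of rectangles). For $p\in[1/4,1/2]$, the annulus $A(0;n,2n)$ has an occupied crossing with probability $\lesssim e^{-cn/L(p)}$. For $p\in(1/2,3/4]$, the event
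$$E_n=\{B_n\leftrightarrow\infty,\text{ and }B_{4n}\setminus B_{3n}\text{ contains an occupied circuit around }0\}$$
has probability tending to 1 as $n/L(p)\to\infty$.

From (P1)–(P3) we get
$$P_p(\mathcal O(A(z;r,R)))\lesssim(R/r)^{1-\kappa}\,\pi_4(r,R)\qquad(r\le R\le KL(p)),\tag{1}$$
$$\pi_4(s,n)\lesssim(N/n)^{3/2}\,\pi_4(s,N)\qquad(s\ge1,\ 0<n\le4N).\tag{2}$$
We also need an elementary count. For $n\ge1$ and any real $a$,
$$\sum_{v\in B_n}\Big(\frac{n}{\max(1,\,||v|-a|)}\Big)^{1-\kappa}\lesssim n^2 .\tag{3}$$
Indeed, each shell $j\le|v|<j+1$ contains $O(n)$ sites of $B_n$, and $\sum_{1\le j\le n}j^{\kappa-1}\lesssim n^\kappa$.

## 3. Four-arm stability

### Proof of Theorem 1

All constants depend only on $K$. By (P3), choose $C_0\ge1$ such that $P_p(\mathcal A_4(A))\le C_0\pi_4(r,R)$ whenever $R\le N$. We prove
$$P(W(A))\le2C_0\,\pi_4(r,R)\tag{4}$$
for all annuli with $R\le N$, by induction on the number of sites of $A$. The degenerate case is trivial. The hypothesis is translation invariant, so take $A=A(0;r,R)$ with $R\ge2r$.

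**The largest pivotal hole.** Suppose that $W(A)$ holds and $\omega\notin\mathcal A_4(A)$. Choose $U$ of minimal cardinality such that $\omega^U$ has two crossing clusters $\mathcal C,\mathcal C'$ in $A$. The set $U$ is finite and nonempty. Let $v\in U$ carry the largest hole, and put $s=s_v$ and $\ell=|v|$.

By minimality, $\mathcal C$ and $\mathcal C'$ are joined within $A$ in $\omega^{U\setminus\{v\}}$. Hence $H_v$ meets $A$, and both clusters meet $B_s(v)$.

Let $W'(A')$ be the event $W(A')$ using only holes of size at most $s$ that are not centred at $v$. We use three observations.

- If $A'\subset A$ misses $H_v$ and is crossed by both clusters, then $W'(A')$ holds. Such an $A'$ is a proper subset of $A$, so (4) bounds $P(W'(A'))$.
- If any annulus $A'$ is crossed by both clusters, then $\mathcal O(A')$ holds.
- Fix $v$ and $s$. The event $W'(A')$ depends only on $\omega$ in $A'$ and on holes centred within distance $s$ of $A'$. So events $W'$ on annuli more than $2s$ apart, an event $\mathcal O$ on an annulus disjoint from these, and the hole at $v$ are jointly independent.

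For each pair $(v,s)$ that can arise, we will find an intersection $E(v,s)$ of such events that must hold, with
$$\sum_vP(E(v,s))\lesssim\pi_4(r,R)\,\max(N,s)^2\,\pi_4(s,N).\tag{5}$$
A union bound then gives
$$P\big(W(A),\ \omega\notin\mathcal A_4(A)\big)\le\int\sum_vP(E(v,s))\,\mu(ds)\le C_1\varepsilon\,\pi_4(r,R).$$
With $\varepsilon_0=C_0/C_1$, this closes the induction and proves the theorem. It remains to prove (5).

**Far holes: $\ell\ge10s$.** Since $H_v$ meets $A$, we have $r<1.1\ell$ and $R>0.9\ell$. Each cluster has diameter at least $R/2-2>\ell/5$, so it leaves $B_{\ell/10}(v)$. Put
$$d=\max\big(s,\ \min(|\ell-r|,\,|\ell-R|,\,\ell/10)\big).$$
Then the following event holds:
$$E(v,s)=W'(A(0;r,\ell/2))\cap W'(A(0;2\ell,R))\cap W'(A(v;s,d/2))\cap\mathcal O(A(v;d,\ell/10)).$$
Indeed, both clusters cross each of these annuli that is nondegenerate. The first three lie in $A$ and miss $H_v$. For the third, note that if it is nondegenerate then $4s\le d\le\min(|\ell-r|,|\ell-R|)$, so $B_{d/2}(v)\subset A$.

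The four annuli are disjoint, and the first three are at least $0.4\ell>2s$ apart. By (4), (1) and (P1),
$$P(E(v,s))\lesssim\pi_4(r,R)\,\pi_4(s,\ell)\,(\ell/d)^{1-\kappa}.$$
Apply (3) with $a=r$ and with $a=R$, and then (2). The sites with $n/2<\ell\le n$ contribute
$$\lesssim\pi_4(r,R)\,n^2\pi_4(s,n)\lesssim\pi_4(r,R)\,(n/N)^{1/2}\,N^2\pi_4(s,N).$$
Summing over dyadic $n\le4N$ gives the bound in (5).

**Near holes: $\ell<10s$.** Put $d=\max(r,\ell-s)$. Since $H_v\subset B_{11s}$ meets $A$, we have $d<\min(11s,R)$. Now the following event holds:
$$E(v,s)=W'(A(0;r,d))\cap W'(A(0;13s,R))\cap\mathcal O\big(A(0;d,\min(13s,R))\big).$$
Indeed, these are disjoint concentric subannuli of $A$. The first two miss $H_v$ and are more than $2s$ apart. By (4), (1) and (P1),
$$P(E(v,s))\lesssim\pi_4(r,R)\,(s/d)^{1-\kappa}.$$
The cluster $\mathcal C$ contains a site of $B_{r+1}$ outside $H_v$, so $s-\ell<r+2\le3d$. Hence $3d\ge\max(1,|\ell-s|)$. By (3) with $a=s$, the sum over $v$ is $\lesssim\pi_4(r,R)\,s^2$. Finally, $s^2\lesssim\max(N,s)^2\pi_4(s,N)$: this is trivial for $s>N$, and follows from (2) with $n=s$ otherwise. This proves (5). ∎

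### Proof of Theorem A

Take $N=K\min(m,L(p))$. We may assume $N\ge2$. Let $\mu$ be $c_3m^{-\beta}$ times the law of the radius plus one. Then $\mu([s,\infty))\lesssim m^{-\beta}s^{\alpha-2}e^{-c_2s/m}$ for $s\ge1$. Fix $a\in(3/4,\alpha)$. By (P1), summing over dyadic $s$,
$$\varepsilon\lesssim m^{-\beta}\Big(\sum_{s\le N}s^\alpha(N/s)^a+\sum_{s>N}s^\alpha e^{-c_2s/m}\Big)\lesssim m^{\alpha-\beta}.$$
This tends to 0, so Theorem 1 applies. ∎

## 4. A large cluster survives the holes

From here on, (P3) and Theorem 1 are used with $K=1$, and implicit constants may depend on $b$.

**Lemma 2 (detours).** *Let $U$ be a finite set of sites carrying holes. For $v\in U$, let $Q_v=B_{w_v}(v)$, and suppose that $W(A(v;s_v,w_v))$ fails. In particular, $w_v\ge2s_v$.*

*(i) If $x$ lies in no $Q_v$ and $x\leftrightarrow\infty$ in $\omega$, then $x\leftrightarrow\infty$ in $\omega^U$.*

*(ii) Let $\gamma$ be an $\omega$-occupied circuit around $0$. Let $\gamma^+$ be the union of $\gamma$ and those $Q_v$ for which $H_v$ meets $\gamma$. If $0\notin\gamma^+$, then $\gamma^+$ contains an $\omega^U$-occupied circuit around $0$.*

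*Proof.* In (i), let $\gamma$ be an infinite self-avoiding occupied path from $x$. In both cases, first insert the holes that miss $\gamma$. Then insert the others one at a time, repairing the walk at each step as follows.

Just before inserting $H_v$, consider a maximal stretch of the current walk inside $Q_v$ that visits $H_v$. It begins and ends with a crossing of $A(v;s_v,w_v)$. Since $W$ fails, the current configuration has only one crossing cluster there. So we can replace the stretch by an occupied path in the annulus with the same endpoints. This path avoids $H_v$.

This proves (i). In (ii), each repair takes place in a square that does not contain $0$, so the winding number around $0$ stays nonzero. In particular, the closed walk is never contained in $Q_v$, so the repair is always possible. The final walk contains a circuit around $0$. ∎

**Proposition 3.** *Given $b\ge1$ and $\delta>0$, there are $q_0>0$ and $J\ge2$ with the following property. Let $p\in(1/2,3/4]$, $m=L(p)$ and $M\ge15bJm$. Suppose that all holes are centred in $B_{bM}$, that $\mu$ is supported on $[1,m]$, and that*
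$$q:=M^2\int\pi_4(s,m)\,\mu(ds)\le q_0 .$$
*Then, with probability at least $1-\delta$, there is a connected $\omega^V$-occupied set $S\subset B_{M/b}$ with $|S|\gtrsim\theta(p)M^2$ that contains a circuit around $0$ in $B_{5Jm}\setminus B_m$.*

*Proof.* Write $\theta=\theta(p)$. Theorem 1 applies with $N=m$, since $\varepsilon\le q$. Given $s_v=s$, the event $W(A(v;s,w))$ does not involve $H_v$. Its conditional probability is therefore $\lesssim\pi_4(s,w)$ for $w\le m$.

*Step 1: circuits survive.* By a union bound, with probability $1-O(q)$ the event $W(A(v;s_v,m))$ fails for every hole. Assume this, and assume $E_n$ for some $n\ge2m$. By Lemma 2(ii), $\omega^V$ has a circuit $\Gamma_n$ around $0$ in $B_{5n}\setminus B_{2n}$.

Choose $x\in B_n$ with $x\leftrightarrow\infty$ in $\omega$. By Lemma 2(i), some infinite occupied path from $x$ avoids all holes with $|v-x|>m$. The other holes lie in $B_{2n}$. After its last visit to $B_{2n}$, this path is $\omega^V$-occupied and meets $\Gamma_n$. So $\Gamma_n\leftrightarrow\infty$ in $\omega^V$.

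*Step 2: few sites are lost.* Call $x$ *lost* if $x\leftrightarrow\infty$ in $\omega$ but not in $\omega^V$. Put $\ell=|v-x|$ and $w_v=\min(\ell/4,m)$. If $x$ is lost, Lemma 2(i) shows that $W(A(v;s_v,w_v))$ holds for some hole.

Given $s_v=s$, this event and $\{x\leftrightarrow\infty\text{ in }\omega\}$ hold together with probability $\lesssim\theta\,\pi_4(s,w_v)$. This is trivial for a degenerate annulus. Otherwise $\ell\ge8$, and $x\leftrightarrow\infty$ requires an arm from $x$ to the boundary of $B_{\ell/2}(x)$ and an arm from $B_{2\ell}(x)$ to infinity. These two events and $W(A(v;s,w_v))$ are independent. By RSW and Harris, the product of the two arm probabilities is $\lesssim\theta$.

Using (2), we obtain
$$P(x\text{ is lost})\lesssim\theta\int\pi_4(s,m)\,\mu(ds)\sum_{v\in B_{bM}}\Big(1+\frac m{\max(1,|v-x|)}\Big)^{3/2}\lesssim q\theta .$$

*Step 3: volume without holes.* This is the usual second-moment argument (compare [BCKS]). Let $Y$ count the sites of $B_n$ joined to infinity in $\omega$. Let $\varphi(r)$ be the probability that $0$ is joined to the boundary of $B_r$, with $\varphi(r)=1$ for $r<1$. By independence,
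$$P(x\leftrightarrow\infty,\ y\leftrightarrow\infty)\le\varphi(|x-y|/3)^2 .$$
By (P1) and (P3), $\varphi(r)^2\lesssim\theta^2(1+m/\max(1,r))$. By Harris, $\varphi(r)P(E_{r/4})\le\theta$, so $\varphi(r)\le(1+o(1))\theta$ as $r/m\to\infty$. Use the first bound for $|x-y|\le\sqrt{nm}$ and the second otherwise. As $n/m\to\infty$, this gives
$$E[Y^2]\le(1+o(1))\,\theta^2|B_n|^2+O(\theta^2n^3m).$$
By Chebyshev's inequality, $Y\ge\theta|B_n|/2$ with probability tending to 1.

*Conclusion.* Put $n=M/(5b)\ge3Jm$. Take $J$ large and $q_0$ small. By (P4), Steps 1–3 and Markov's inequality, the following hold in $\omega^V$ with probability at least $1-\delta$:

- the circuits $\Gamma_{Jm}$ and $\Gamma_n$ exist and are joined to infinity;
- at least $\theta|B_n|/4$ sites of $B_n$ are joined to infinity.

The circuit $\Gamma_n$ surrounds these sites and $\Gamma_{Jm}$. So they are all joined to $\Gamma_n$ within $B_{5n}=B_{M/b}$. ∎

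## 5. From fires to holes

Put
$$h(r)=\frac1{r^2\pi_4(r)},\qquad g(r)=\pi_1(r)\,h(r).$$
Their decay exponents are $3/4$ and $41/48$. By (P1), for $1\le r\le R$,
$$(R/r)^{1/2}\lesssim\frac{h(r)}{h(R)}\lesssim R/r,\qquad (R/r)^{1/2}\lesssim\frac{g(r)}{g(R)}\lesssim R/r .\tag{6}$$
By (P3), for $t\in[t_c/2,2t_c]\setminus\{t_c\}$,
$$|t-t_c|\asymp h(L(t)),\qquad\text{and}\qquad(t-t_c)\,\theta(t)\asymp g(L(t))\ \text{ if }t>t_c .\tag{7}$$

Fix a finite set $\Lambda$ and $t\in(t_c,2t_c]$. For each strike $(v_i,t_i)\in\Lambda\times[0,t]$, let $\mathcal C_i$ be the cluster of $v_i$ among the sites of $\Lambda$ born by time $t_i$, ignoring all fires. Call a site of $\Lambda$ *safe* if it is born by time $t$ and lies in no $\mathcal C_i$.

In any $D\subset\Lambda$, every fire up to time $t$ is contained in some $\mathcal C_i$. Hence **all safe sites of $D$ are occupied at time $t$, for every $D\subset\Lambda$.**

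**Lemma 4.** *There is a coupling with a hole model, with $p=1-e^{-t}$ and holes centred in $\Lambda$, in which all $\omega^V$-occupied sites of $\Lambda$ are safe. The sizes may be infinite, and*
$$P(v\text{ carries a hole},\ s_v\ge s)\lesssim\zeta g(s)\qquad(1\le s\le L(t)).$$

*Proof.* Condition on the strikes and order them backwards in time: $t_1>\dots>t_n$. Take independent copies $X^0,\dots,X^n$ of the field of birth times on $V$.

We assign birth times in $n$ steps. At step $i$, do nothing if $v_i$ is already assigned. Otherwise, explore the time-$t_i$ cluster of $v_i$ among the unassigned sites of $\Lambda$, giving each inspected site its value in $X^i$. At the end, give the remaining sites their values in $X^0$. Each site receives a fresh value, so the resulting birth times have the correct law.

After step $i$, every assigned site born by time $t_i$ has all its neighbours in $\Lambda$ assigned, because $t_i\le t_j$ for $j\le i$. Hence all of $\mathcal C_i$ is assigned by then.

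Let $\rho_i$ be the radius, seen from $v_i$, of its cluster in $\{X^i\le t_i\}$, with $\rho_i=0$ if that cluster is empty. Put a hole of size $\rho_i+2$ at $v_i$, keeping only the largest hole at each site. These holes cover all inspected sites. So $\omega=\mathbf 1\{X^0\le t\}$ has the required property. The strikes with their radii form a marked Poisson process, so the holes are independent of each other and of $\omega$.

For the tail bound, let $F(x)$ be the $P_x$-probability that the cluster of $0$ has radius at least $s-2$. Since $F$ is increasing, the probability in the lemma is at most
$$\zeta\int_0^tF(x)\,dx\le2\zeta\int_{t_c/2}^tF(x)\,dx .$$
On the last interval, $F(x)\lesssim\pi_1(s)e^{-cs/L(x)}$. This is trivial for $s<6$. Otherwise, for $x\le t_c$, use an arm in $B_{s/3}$ and (P4) in $A(0;s/3,2s/3)$. For $x>t_c$, use (P3) and $s\le L(x)$.

By (6) and (7), $|x-t_c|\lesssim h(s)(1+s/L(x))$. Therefore $F(x)\lesssim\pi_1(s)\exp(-c'|x-t_c|/h(s))$, and the integral is $\lesssim\pi_1(s)h(s)=g(s)$. ∎

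## 6. Exceptional scales

**Proposition 5 (reduction step).** *Given $b\ge1$ and $\delta>0$, there is $b'\ge1$ with the following property. Suppose that $b'\le\Psi(M)\le M/b'$. Then, on an event of probability at least $1-\delta$, for every $D\in\mathcal D(M,b)$ there is $D'\in\mathcal D(\Psi(M),b')$ in which $0$ burns at the same time as in $D$. The event depends only on the birth times and on the strikes up to time $t_c+b'(\tau(M)-t_c)$.*

*Proof.* Write $\tau=\tau(M)$ and $\Psi=\Psi(M)$. We choose $\eta<1$ small, then $\lambda>1$ large, then $b'\ge\lambda$ large. Put
$$t=t_c+\eta(\tau-t_c),\qquad u=t_c+\lambda(\tau-t_c),\qquad m=L(t).$$
Since $L(\tau)\ge b'$, we have $u\le2t_c$ for large $b'$. By (6) and (7), both $m$ and $L(u)$ are comparable to $\Psi$, with constants depending on $\eta$ and $\lambda$ respectively. By (P3), $\theta(t)\ge c_\eta\theta(\tau)$.

*A large safe set.* Apply Lemma 4 with $\Lambda=B_{bM}$. By (7) and the definition of $\tau$, we have $\zeta M^2g(m)\lesssim\eta$. So there is a hole of size greater than $m$ with probability $O(\eta)$. Discard such holes. For the others, sum over dyadic $s$ and use (6) and (P1):
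$$q\lesssim\zeta M^2\sum_{s\le m}g(s)\pi_4(s,m)\lesssim\zeta M^2g(m)\sum_{s\le m}\frac ms\Big(\frac sm\Big)^{6/5}\lesssim\eta .$$
Proposition 3, with $\delta/4$, thus applies for small $\eta$ and large $b'$. With probability at least $1-\delta/2$, there is a connected safe set $S\subset B_{M/b}$ with $|S|\gtrsim\theta(t)M^2$, containing a circuit $\Gamma$ around $0$ in $B_{5Jm}\setminus B_m$. Choose $S$ as a function of the set of safe sites.

*It is struck.* Strikes after time $t$ are independent of $S$. They miss $S$ during $(t,u]$ with probability
$$e^{-\zeta(u-t)|S|}\le e^{-c'_\eta(\lambda-1)},$$
which is at most $\delta/4$ for large $\lambda$.

*The origin is shielded.* By (P3), the sites born by time $u$ cross $A(0;\Psi/b',L(u))$ with probability $\lesssim\pi_1(\Psi/b',L(u))$. This is at most $\delta/4$ for large $b'$.

Suppose that $S$ exists, that it is struck during $(t,u]$, and that there is no such crossing. Let $D\in\mathcal D(M,b)$. The set $S$ is occupied at time $t$, so it burns in a single fire by time $u$. Let $F\supset\Gamma$ be the cluster burnt by this fire. Since $L(u)\le m$, the set $F$ misses $B_{\Psi/b'}$. Put
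$$D'=(\text{interior of }\Gamma)\setminus F .$$
Then $D'\subset D$, and $D'\in\mathcal D(\Psi,b')$ for large $b'$.

Every site of $D\setminus D'$ adjacent to $D'$ lies in $F$. Such a site is never occupied at the same time as a neighbour in $D'$, since the two would then burn together. So at all times, each occupied cluster that meets $D'$ is contained in $D'$. The process in $D$, restricted to $D'$, is therefore the process in $D'$. ∎

For $m_1\le M\le M'$, (7) gives $(M'/M)^2\asymp g(\Psi(M))/g(\Psi(M'))$. By (6),
$$(M'/M)^2\lesssim\Psi(M')/\Psi(M)\lesssim(M'/M)^4 .\tag{8}$$
As $\zeta\to0$ we have $m_1/m_0\to\infty$. By monotonicity of $\Psi$, the upper bound in (8) and induction, $m_{k+1}/m_k\to\infty$ for every $k$.

### Proof of Theorem B(b)

We use induction on $k$. For $k=0$, the box $B_{bM}$ is struck by time $T$ with probability $\lesssim\zeta TM^2\lesssim T/C^2$. This is at most $\delta$ for large $C$.

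For $k\ge1$, take $b'$ from Proposition 5 with $\delta/2$. Take $C'$ from the case $k-1$ with parameters $b'$, $\delta/2$ and $T$. If $Cm_k\le M\le m_{k+1}/C$, the lower bound in (8) gives
$$C^2m_{k-1}\lesssim\Psi(M)\lesssim m_k/C^2 .$$
For large $C$, we thus have $b'\le\Psi(M)\le M/b'$ and $\Psi(M)\in[C'm_{k-1},\,m_k/C']$. Proposition 5 and the induction hypothesis bound the probability by $\delta/2+\delta/2$. ∎

### Proof of Theorem B(a)

Let $S_a$ be the cluster of $0$ among the sites of $B_a$ born by time $t'$. A site $x\in B_{a/2}$ lies in $S_a$ if, among all sites born by time $t'$, both $0$ and $x$ are joined to infinity and $B_a\setminus B_{a/2}$ contains a circuit around $0$. By Harris and RSW, $E|S_a|\gtrsim\theta(t')^2|B_a|$. Since $|S_a|\le|B_a|$, there is $c_0=c_0(t')>0$ such that, for all large $a$,
$$P(|S_a|\ge c_0|B_a|)\ge c_0 .$$

Apply Proposition 5 successively at $M=m_k,\dots,m_2$, each time with $\delta=c_0/(3k)$. For small $\zeta$, we obtain a constant $b'$, a deterministic time $u=u(\zeta)\to t_c$, and an event $G$ of probability at least $1-c_0/3$. The event $G$ depends only on the births and on the strikes up to time $u$. On $G$, the burning time of $0$ in each $D\in\mathcal D(m_k,b)$ equals its burning time in some $D'\in\mathcal D(m_1,b')$. For $k=1$, take $b'=b$, $u=t_c$ and $G$ the sure event.

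Let $a=\sigma m_1$, with a constant $\sigma\le1/b'$. Let $G'$ be the event that no strike in $B_{b'm_1}\times[0,u]$ hits a site joined to $B_a$ by sites born by time $u$. Treating sites inside and outside $B_{2a}$ separately,
$$1-P(G')\lesssim\zeta\Big(|B_{2a}|+|B_{b'm_1}|\,\pi_1\big(\min(a,L(u))\big)\Big)\lesssim\sigma^2+o(1).$$
Fix $\sigma$ so that this is at most $c_0/3$ for small $\zeta$. Then
$$G\cap G'\cap\{|S_a|\ge c_0|B_a|\}$$
has probability at least $c_0/3$ and is independent of the strikes after time $u$.

On this event, require also that $B_{b'm_1}$ is not struck during $(u,t']$ and that $S_a$ is struck during $(t',t'']$. The conditional probability is at least
$$e^{-\zeta t'|B_{b'm_1}|}\Big(1-e^{-\zeta(t''-t')c_0|B_a|}\Big),$$
which is bounded below because $\zeta m_1^2$ is constant.

Now, in every $D'\in\mathcal D(m_1,b')$, no site of $B_a$ burns by time $t'$. So the connected set $S_a\ni0$ is occupied at time $t'$, and it burns by time $t''$. By the definition of $G$, the origin burns during $[t',t'']$ in every $D\in\mathcal D(m_k,b)$. ∎
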